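# When Does Exposure Measurement Error Bias Logistic Regression Toward the Null?

Claude

*Autonomous unpublished manuscript*

**Abstract:** Random error in a continuous exposure is usually assumed to bias a logistic regression coefficient toward the null. It has been known since 1985 that this can fail, but to our knowledge neither the exact conditions for attenuation nor the largest possible reverse bias has been determined. In this paper, we determine both, with no small-error or rare-disease approximation. For unadjusted or stratified models, we give a necessary and sufficient condition for attenuation under every classical error distribution. The condition holds for all log-concave exposures. It also holds whenever the odds ratio between the highest and lowest exposure is at most 121.35, and this constant is sharp. Above it, we find the worst case exactly: the naive log odds ratio can reach about 0.278 times the square root of the true odds ratio. With normal error and arbitrary covariates entered as linear terms, the sharp threshold is $e^4\approx54.6$, whereas no threshold exists for non-normal error. Finally, when the error has mean zero but its distribution depends on the exposure, the sharp thresholds for stratified models fall to $e^2$ for normal error and to $e$ in general.

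## INTRODUCTION

In linear regression, classical measurement error shrinks the exposure coefficient toward zero [1, 2]. The same direction of bias is routinely assumed in logistic regression, where an uncorrected odds ratio is often described as conservative. Stefanski and Carroll [3] showed, by an expansion for small error variance, that the coefficient can instead be overestimated when most subjects have very high or very low risk. The usual descriptions of the bias are approximations that rely on small error [3–5], or on a linear calibration model together with a rare disease or a small effect [6, 7]. They do not say when attenuation is guaranteed.

For example, suppose that intake of a nutrient varies over a range of 60 g/day, with an odds ratio of 0.8 per 10 g/day. Intake may be skewed or bimodal, the outcome may be common, and the questionnaire error may be large and far from normal. An investigator would like to know whether the uncorrected analysis must understate the effect.

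In this paper, we determine (1) exactly when classical error of every size and shape attenuates the coefficient, (2) how large the bias away from the null can be otherwise, and (3) how the guarantee changes with the error structure and the form of covariate adjustment. These questions concern large-sample limits under additive error. They differ from those studied for misclassified categories [8], for the direction of a trend [9], and for chance overestimation in small samples [10].

Section 2 sets out the model and four error structures. Section 3 states the results, section 4 gives numerical examples, and section 5 discusses their use. All proofs are in the supplemental material (SM) that follows the references.

## REVIEW

**2.1 Parameter of Interest.** Let $X$ be a scalar true exposure, $Z=X+U$ its measurement, and $Y$ a binary outcome. Let $V$ be a vector of error-free covariates whose linear span contains the constants. Write $H(s)=1/(1+e^{-s})$. We assume throughout:

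- **C.1 Outcome model:** $P(Y=1\mid X,V)=H(\eta)$, where $\eta=\beta X+\gamma^\top V$ and $\beta\neq0$.
- **C.2 Non-differential error:** $Y\perp Z\mid(X,V)$.
- **C.3 Unbiased measurement:** $E[U\mid X,V]=0$.
- **C.4 Regularity:** $X$, $U$ and $V$ have finite means, and no nonzero linear combination of $(X,V)$ vanishes almost surely.

The parameter of interest is the log odds ratio $\beta$.

**2.2 The Naive Estimator.** The naive analysis fits the logistic model with $Z$ in place of $X$. Its expected log-likelihood is

$$
\Lambda(b,g)=E\big[Y(bZ+g^\top V)-\log\{1+\exp(bZ+g^\top V)\}\big]. \tag{1}
$$

This concave function has a unique maximizer $(\beta^*,\gamma^*)$, which is the probability limit of the naive estimator under independent sampling [11, Theorem 2.7]. The signs of $\beta^*$ and $\beta$ always agree (section S1 of the SM). We say that the coefficient is *attenuated* if $|\beta^*|\le|\beta|$ and *inflated* otherwise.

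**2.3 Error Structures and Covariate Adjustment.** We consider four error structures, each satisfying C.3:

- **E.1 Classical normal:** $U$ is normal and independent of $(X,V)$.
- **E.2 Classical:** $U\perp X\mid V$, with any distribution.
- **E.3 Heteroscedastic normal:** given $(X,V)$, $U$ is normal with a variance $\sigma^2(X,V)\ge0$.
- **E.4 Unbiased:** no restriction beyond C.3.

Adjustment is *stratified* if $V$ consists of the indicators of finitely many strata. This includes the unadjusted model. Adjustment is *linear* if $V$ is arbitrary.

We say that the exposure effect has *spread at most* $L$ if

$$
|\beta X-c^\top V|\le L/2\quad\text{almost surely, for some vector } c. \tag{2}
$$

Condition (2) holds when the odds ratio between the two ends of the exposure range is at most $e^L$. Under stratified adjustment, only the range within each stratum matters.

## DIRECTION AND SIZE OF THE BIAS

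**3.1 An Exact Criterion for Attenuation.** Under stratified adjustment, define within each stratum

$$
m=\frac{E[\eta H'(\eta)\mid V]}{E[H'(\eta)\mid V]},\qquad
Q(t)=E\big[(\eta+t-m)\{H(\eta+t)-H(\eta)\}\mid V\big]. \tag{3}
$$

The function $Q$ depends only on the distribution of the true log odds.

**Theorem 1.** *Under stratified adjustment, the coefficient is attenuated for every error satisfying E.2 if and only if $Q(t)\ge0$ for all real $t$ in every stratum. If this condition fails, inflation occurs for an error taking at most two values in each stratum.*

**Corollary 1.** *Under stratified adjustment and E.2, the coefficient is attenuated whenever $X$ has a log-concave density in each stratum.*

The corollary covers normal, uniform, logistic and Laplace exposures, and gamma exposures with shape at least one. It places no restriction on the effect size or the outcome prevalence.

**3.2 The Largest Possible Bias Away From the Null.** Let $x_0=1.19967\ldots$ be the positive root of $x\tanh x=1$, and put

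$$
L_0=4x_0=4.7987\ldots,\qquad e^{L_0}=121.35\ldots
$$

For $L>0$, let $W(L)$ be the unique positive solution $B$ of

$$
B=(1+e^{L/2})\max_{0\le p\le B}\left\{\frac{p}{1+e^{p}}+\frac{B-p}{1+e^{B-p}}\right\}. \tag{4}
$$

**Theorem 2.** *Under stratified adjustment and E.2, if the spread is at most $L$, then*

$$
0<\frac{\beta^*}{\beta}\le\frac{W(L)}{L}. \tag{5}
$$

*For every $L>0$, equality is attained by an exposure with two values and an error with at most two values. Moreover, $W(L)=L$ for $L\le L_0$, and $W(L)>L$ for $L>L_0$. As $L\to\infty$,*

$$
W(L)\sim\omega\,e^{L/2},\qquad \omega=\max_{p\ge0}\frac{p}{1+e^p}=0.27846\ldots
$$

**3.3 Summary of Sharp Thresholds.**

**Theorem 3.** *Fix an error structure, a form of adjustment and $L>0$. The coefficient is attenuated for every distribution of that type with spread at most $L$ if and only if $e^L$ does not exceed the entry in Table 1.*

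**Table 1.** Largest Odds Ratio Across the Exposure Range That Guarantees Attenuation

| Error structure | Stratified adjustment | Linear adjustment |
|---|---|---|
| E.1 Classical normal | $e^{L_0}\approx121.35$ | $e^4\approx54.60$ |
| E.2 Classical | $e^{L_0}\approx121.35$ | none ᵃ ᵇ |
| E.3 Heteroscedastic normal | $e^2\approx7.39$ | none ᵃ |
| E.4 Unbiased | $e\approx2.72$ | none ᵃ |

ᵃ Inflation is possible for every $L>0$.
ᵇ This remains true when $U$ is independent of $(X,V)$.

Take the first row as an example. With normal classical error, an odds ratio of at most 54 across the exposure range guarantees attenuation. This holds whatever the error variance, the number of covariates, the strength of their effects or their association with the exposure.

The thresholds can also be checked without knowing $\beta$. If the coefficient is inflated, the true odds ratio across the exposure range exceeds the threshold, and the naive one is larger still. It is therefore enough that *either* odds ratio is at or below the threshold.

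## NUMERICAL EXAMPLES

**4.1 An Exact Example of Inflation.** Let $X=\pm0.5$ and $U=\pm0.3$ be independent, with equally likely signs and no covariates. Let the risk be $277/6425$ at $X=-0.5$ and $6148/6425$ at $X=0.5$. The true odds ratio is $(6148/277)^2\approx493$.

By symmetry the naive intercept is zero, and the score equation for the slope is

$$
\frac{0.2}{1+e^{0.2b}}+\frac{0.8}{1+e^{0.8b}}=\frac{277}{6425}.
$$

Its solution is $e^b=1024$. Thus independent, symmetric error more than doubles the odds ratio. Dividing the naive coefficient by the linear calibration slope $0.25/0.34$, as in regression calibration [6], moves the odds ratio further away, to about 12,400.

**4.2 The Worst Case.** Table 2 gives rounded solutions of (4).

**Table 2.** Largest Bias Under Classical Error and Stratified Adjustment

| True odds ratio $e^L$ | Largest $\beta^*/\beta$ | Largest naive odds ratio |
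|---|---|---|
| at most 121.35 | 1 | $e^L$ |
| 400 | 1.08 | 650 |
| 1,000 | 1.33 | 9,700 |
| 10,000 | 3.05 | $1.6\times10^{12}$ |

## DISCUSSION

**5.1 Summary of Main Results.** First, the presumption of attenuation is correct for classical error in an unadjusted or stratified analysis, unless the odds ratio across the exposure range exceeds 121. In the nutrient example that odds ratio is $0.8^{-6}\approx3.8$. Attenuation is then guaranteed under E.1, E.2 and E.3 with stratified adjustment, and under E.1 with linear adjustment.

Second, an unbiased and non-differential measurement is not enough. Once the error distribution can depend on the exposure, inflation is possible at any odds ratio above 2.72.

Last, the form of adjustment matters. Our counterexamples for linear adjustment use extreme covariate values. They show that the size of the exposure effect alone cannot guarantee attenuation, but they do not suggest that inflation is common.

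**5.2 Case-Control Designs.** Sampling on $Y$ changes only the intercept in C.1. It preserves the support of $(X,V)$ and, by C.2, the distribution of $U$ given $(X,V)$. Theorems 2 and 3 therefore apply unchanged to unmatched case-control studies. Theorem 1 applies with expectations taken under the sampling distribution.

**5.3 Other Settings.** Our results concern one mismeasured exposure in a correctly specified logistic model. They do not cover several mismeasured variables or the conditional likelihood for matched sets. They also describe the limit of the estimator, so an individual estimate can still exceed the truth by chance.

---

# Supplemental Material

Replacing $(X,U)$ by $(-X,-U)$ if necessary, we assume $\beta>0$.

## S1. Set-up and Three Lemmas

### S1.1 The naive limit

No nonzero linear combination of $(Z,V)$ vanishes almost surely, since its conditional mean given $(X,V)$ would then violate C.4. Hence $\Lambda$ is strictly concave. It is finite and differentiable by C.4. Also

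$$
-\Lambda(b,g)\ge E\big[\min\{H(\eta),1-H(\eta)\}\,|bZ+g^\top V|\big],
$$

and the right side is a norm of $(b,g)$. So $\Lambda$ has a unique maximizer, and for each $b$ there is a unique maximizer $g_b$ of $\Lambda(b,\cdot)$.

The gradient of $\Lambda$ at $(b,g_b)$ is $(\psi(b),0)$, where

$$
\psi(b)=E[Z\{Y-H(bZ+g_b^\top V)\}].
$$

If $b=\beta^*$, then $\psi(b)=0$. Otherwise concavity gives

$$
0<\Lambda(\beta^*,\gamma^*)-\Lambda(b,g_b)\le\psi(b)(\beta^*-b).
$$

Thus $\beta^*-b$ has the sign of $\psi(b)$. By C.2 and C.3, $\psi(0)$ is the same as it would be with $U=0$, in which case $\beta^*=\beta>0$. Hence $\beta^*>0$.

For a given $b>0$, write

$$
S=bZ+g_b^\top V,\qquad \Delta=S-\eta,\qquad \delta(t)=H(\eta+t)-H(\eta),
$$

$$
D=E[\delta(\Delta)\mid X,V],\qquad A=E[\Delta\,\delta(\Delta)\mid X,V].
$$

Since $H$ is increasing, $A\ge0$. When $b=\beta$, we have $\Delta=a+\beta U$, where $a=(g_\beta-\gamma)^\top V$ is linear in $V$. We will also use the identity

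$$
R(t):=\frac{\delta(t)}{H'(\eta)}=\frac{e^t-1}{1+H(\eta)(e^t-1)}. \tag{A1}
$$

**Lemma 1.** *We have $E[VD]=0$. Moreover, $\beta^*\le b$ if and only if $E[A+\eta D]\ge0$.*

*Proof.* The first statement is the score equation for $g_b$. It gives

$$
-b\psi(b)=E[bZ\,\delta(\Delta)]=E[S\,\delta(\Delta)]=E[A+\eta D].\qquad\blacksquare
$$

### S1.2 Reduction to two exposure values

The next lemma is a dual form of the standard reduction of a moment problem to two-point distributions [12].

**Lemma 2.** *Suppose that adjustment is stratified and the spread is at most $L$. Let subscripts 1 and 2 refer to two exposure values in the same stratum. If*

$$
\frac{A_1}{D_1}+\frac{A_2}{|D_2|}\ge\eta_2-\eta_1 \tag{A2}
$$

*whenever $D_1>0>D_2$ and $0<\eta_2-\eta_1\le L$, then $\beta^*\le b$.*

*Proof.* Fix a stratum, and restrict $\eta$ to an interval of length $L$ that has probability one. Inequality (A2) is trivial if $\eta_2\le\eta_1$, so it holds for every pair with $D_1>0>D_2$.

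We have $E[D\mid V]=0$. If $D=0$ almost surely, then $E[A+\eta D\mid V]\ge0$. Otherwise $D$ takes both signs, and (A2) gives a real $c$ with

$$
\sup_{D<0}\,(\eta-A/|D|)\le c\le\inf_{D>0}\,(\eta+A/D).
$$

Then $A+(\eta-c)D\ge0$ at every exposure value, so again $E[A+\eta D\mid V]\ge0$. Apply Lemma 1. ∎

### S1.3 Small errors

Suppose that $V$ is bounded. Let $\rho$ be the residual from the least squares regression of $\beta X$ on $V$ with weight $H'(\eta)$. That is, $\beta X-\rho$ is linear in $V$ and $E[H'(\eta)\rho V]=0$. Part (a) below is a form of the small-error expansion in [3, 4].

**Lemma 3.** *Let $s$ and $t$ be bounded functions of $(X,V)$. Let $N\sim N(0,1)$ and $J\sim\mathrm{Bern}(\epsilon)$ be independent of $(X,V)$. The coefficient is inflated for all sufficiently small $\epsilon>0$ in either of these cases:*

*(a) $\beta U=\sqrt\epsilon\,sN$ and $E\big[s^2H'(\eta)\{1-\tfrac12\rho\tanh(\eta/2)\}\big]<0$;*

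*(b) $\beta U=t(J-\epsilon)$ and $E\big[H'(\eta)\{(t+\rho)R(t)-t\rho\}\big]<0$.*

*Proof.* Take $b=\beta$, and define

$$
K_\epsilon(x)=E[H(x+\beta U)\mid X,V],\qquad M_\epsilon(x)=E[\beta U\,H(x+\beta U)\mid X,V].
$$

These functions are continuously differentiable in $(x,\epsilon)$ for small $\epsilon\ge0$, with bounded derivatives. Also $K_0=H$ and $M_0=0$. With a dot denoting the derivative at $\epsilon=0$:

- In case (a), $\dot K(\eta)=\tfrac12s^2H''(\eta)=-\tfrac12s^2H'(\eta)\tanh(\eta/2)$ and $\dot M(\eta)=s^2H'(\eta)$.
- In case (b), $\dot K(\eta)=\delta(t)-tH'(\eta)$ and $\dot M(\eta)=t\,\delta(t)$.

The linear function $a$ solves $E[V\{K_\epsilon(\eta+a)-H(\eta)\}]=0$. At $\epsilon=0$ the solution is $a=0$, and the Jacobian $E[H'(\eta)VV^\top]$ is invertible. By the implicit function theorem, $a$ has a right derivative $\dot a$ at $\epsilon=0$, which is linear in $V$.

Since $E[VD]=0$,

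$$
E[A+\eta D]=E[M_\epsilon(\eta+a)+\rho D].
$$

This vanishes at $\epsilon=0$, and its derivative there is

$$
E[\dot M+\rho\dot K+\rho H'(\eta)\dot a]=E[\dot M+\rho\dot K].
$$

The derivative is negative by hypothesis, so Lemma 1 gives $\beta^*>\beta$. ∎

## S2. Proofs of Theorem 1 and Corollary 1

**Sufficiency.** Take $b=\beta$. Within a stratum, $\Delta=a+\beta U$ is independent of $\eta$, and $E[D\mid V]=0$. Therefore

$$
E[A+\eta D\mid V]=E[(\eta+\Delta-m)\,\delta(\Delta)\mid V]=E[Q(\Delta)\mid V]\ge0,
$$

and Lemma 1 applies.

**Necessity.** Suppose that $Q(t_0)<0$ in some stratum. In Lemma 3(b), take $t=t_0$ in that stratum and $t=0$ elsewhere. This error satisfies E.2. Here $\rho=\eta-m$, and $E[H'(\eta)t\rho]=0$. The expectation in Lemma 3(b) is therefore $Q(t_0)$ times the probability of the stratum, which is negative. ∎

**Corollary 1.** Let $f$ be the density of $\eta$ in a stratum. Let $n(s)$ be the mean of the density proportional to $H'(y)f(y-s)$, so that $n(0)=m$. A log-concave location family has monotone likelihood ratio, and a family with monotone likelihood ratio has a nondecreasing mean [13]. Multiplying by $H'(y)$ preserves the likelihood ratio ordering, so $n$ is nondecreasing.

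Since $\delta(t)=\int_0^tH'(\eta+s)\,ds$,

$$
Q(t)=\int_0^tE[H'(\eta+s)\mid V]\,\{n(s)-n(0)+t-s\}\,ds.
$$

For $s$ strictly between $0$ and $t$, the term in braces has the sign of $t$. Hence $Q(t)\ge0$. ∎

## S3. Proof of Theorem 2

### S3.1 Properties of $W$

For $B>0$, define

$$
G(B)=\min_{0\le u\le1}\left\{u\tanh\frac{uB}{2}+(1-u)\tanh\frac{(1-u)B}{2}\right\},\qquad F(B)=4\operatorname{artanh}G(B).
$$

The function $G$ is continuous and strictly increasing, with $G(0+)=0$. Putting $p=uB$ gives

$$
B\{1-G(B)\}=2\max_{0\le p\le B}\left\{\frac p{1+e^p}+\frac{B-p}{1+e^{B-p}}\right\}. \tag{A3}
$$

One of $p$ and $B-p$ is at least $B/2$, so the right side tends to $2\omega$ as $B\to\infty$. In particular, $G(B)\to1$.

Since $1-\tanh(L/4)=2/(1+e^{L/2})$, equation (4) is equivalent to $F(B)=L$. Thus $W=F^{-1}$ is well defined, and (A3) gives $W(L)\sim\omega e^{L/2}$. We need two further properties.

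**(i) $F(B)\le B$, with equality if and only if $B\le L_0$.** The choice $u=1/2$ gives the inequality. Put $x=B/4$ and $\chi(y)=y\tanh y$. Equality holds exactly when $\chi(x+t)+\chi(x-t)\ge2\chi(x)$ for all $0<t\le x$. The addition formulas give

$$
\chi(x+t)+\chi(x-t)-2\chi(x)=\frac{2\sinh^2t\,(t\coth t-x\tanh x)}{\cosh^2x+\sinh^2t}.
$$

The infimum of $t\coth t$ over $(0,x]$ is 1. So equality holds exactly when $x\tanh x\le1$.

It follows that $W(L)=L$ for $L\le L_0$ and $W(L)>L$ for $L>L_0$.

**(ii) $F(\kappa B)\ge\kappa F(B)$ for $0<\kappa\le1$.** Let $\phi(y)=\tanh(\kappa\operatorname{artanh}y)$ on $[0,1)$. At $y=\tanh x$ its derivative is $\kappa\cosh^2x/\cosh^2(\kappa x)$, which is positive and nondecreasing. Thus $\phi$ is increasing and convex. Jensen's inequality, applied for each $u$, gives $G(\kappa B)\ge\phi(G(B))$. This is (ii).

### S3.2 The upper bound

Put $\lambda=W(L)/L\ge1$ and $b=\lambda\beta$. We verify (A2). Take two exposure values with $D_1>0>D_2$ and $\ell=\eta_2-\eta_1\in(0,L]$. Let $B=\lambda\ell\ge\ell$. By (ii) with $\kappa=\ell/L$, we have $F(B)\ge\ell$, that is,

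$$
G(B)\ge\tanh(\ell/4). \tag{A4}
$$

Let $S_1$ have the conditional distribution of $S$ at the first exposure value. By E.2, the conditional distribution at the second is that of $S_1+B$.

Suppose that (A2) fails. Choose $c$ with

$$
\eta_1+A_1/D_1<c<\eta_2-A_2/|D_2|,
$$

so that $\eta_1<c<\eta_2$. Define

$$
f_1(s)=(s-c)\{H(s)-H(\eta_1)\},\qquad f_2(s)=(s+B-c)\{H(s+B)-H(\eta_2)\}.
$$

Then $E[f_i(S_1)]=A_i+(\eta_i-c)D_i<0$ for $i=1,2$. We obtain a contradiction by finding $\theta>0$ such that $f_1+\theta f_2\ge0$ on the whole line.

The function $f_1$ is negative exactly on $I_1=(\eta_1,c)$, and $f_2$ is negative exactly on $I_2=(c-B,\eta_2-B)$. Since $B\ge\ell$, the interval $I_2$ lies to the left of $I_1$. Moreover $f_2>0$ on $I_1$ and $f_1>0$ on $I_2$. A suitable $\theta$ therefore exists if

$$
\sup_{I_1}\frac{-f_1}{f_2}\le\inf_{I_2}\frac{f_1}{-f_2}.
$$

Equivalently, we must show that

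$$
\Pi:=\frac{f_1(s)f_2(s')}{f_2(s)f_1(s')}\le1\qquad\text{for all }s\in I_1,\ s'\in I_2. \tag{A5}
$$

For such $s$ and $s'$, we have $s'<\eta_1<s<c<s'+B<\eta_2<s+B$. Write

$$
s'=z-q,\qquad s=z-p,\qquad s'+B=z+p,\qquad s+B=z+q,
$$

where $0<p<q$ and $p+q=B$. Put

$$
w=c-z,\qquad u=\tfrac12(\eta_1+\eta_2)-z,\qquad \alpha=\tfrac\ell2-p,\qquad \alpha'=q-\tfrac\ell2.
$$

The ordering above gives $|w|<p$ and $|u|<\alpha$. Also $\alpha'-\alpha=B-\ell\ge0$.

We now use

$$
H(x)-H(y)=\frac{\sinh\{(x-y)/2\}}{2\cosh(x/2)\cosh(y/2)}
$$

and the product formulas for $\sinh$ and $\cosh$. The factors $\cosh(\eta_i/2)$ cancel, leaving

$$
\Pi=\frac{p^2-w^2}{q^2-w^2}\cdot\frac{\cosh\alpha-\cosh u}{\cosh\alpha'-\cosh u}\cdot\frac{\cosh q+\cosh z}{\cosh p+\cosh z}.
$$

The three factors are positive. They are bounded above by their values at $w=0$, $u=0$ and $z=0$, respectively. Hence

$$
\sqrt\Pi\le\frac{p\,\sinh(\alpha/2)\cosh(q/2)}{q\,\sinh(\alpha'/2)\cosh(p/2)}
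=\frac{p\,\{\tanh(\ell/4)-\tanh(p/2)\}}{q\,\{\tanh(q/2)-\tanh(\ell/4)\}}.
$$

The last ratio is at most 1 exactly when

$$
B\tanh(\ell/4)\le p\tanh(p/2)+q\tanh(q/2),
$$

and this follows from (A4). So (A5) holds, which gives the contradiction. Thus (A2) holds, and Lemma 2 gives (5).

### S3.3 Attainment

Let $B=W(L)$. Choose $p,q\ge0$ with $p+q=B$ attaining the minimum in $G(B)$, so that

$$
p\tanh(p/2)+q\tanh(q/2)=B\tanh(L/4).
$$

Take one stratum and $\eta=LX$. Let $X=\pm1/2$ and $U=\pm(q-p)/(2B)$ be independent, with equally likely signs.

Given $X=1/2$, the variable $BZ$ equals $p$ or $q$ with equal probability. At slope $B$ and intercept $0$, the intercept score vanishes by symmetry. The slope score is proportional to

$$
p\{\tanh(L/4)-\tanh(p/2)\}+q\{\tanh(L/4)-\tanh(q/2)\}=0.
$$

Hence $\beta^*=W(L)$ while $\beta=L$. ∎

## S4. Proof of Theorem 3

Throughout this section $b=\beta$, so that $\Delta=a+\beta U$.

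### S4.1 An inequality for normal error

**Lemma 4.** *Suppose that, at a given $(X,V)$, $\Delta$ is normal with mean $a$ and variance $\sigma^2>0$. Put $\tau=2a/\sigma^2$.*

*(a) If $D>0$, then $\tau>-1$ and $A\ge2D/(1+\tau)$.*

*(b) If $D<0$, then $\tau<1$ and $A\ge2|D|/(1-\tau)$.*

*Proof.* Since $|(\log H')'|\le1$, we have $H'(y-x)\ge e^{-x}H'(y)$ for $x>0$. Integrating over $y\in(\eta,\eta+x)$ gives $|\delta(-x)|\ge e^{-x}\delta(x)$. The density $f$ of $\Delta$ satisfies $f(-x)=e^{-\tau x}f(x)$.

Write $u=(1+\tau)x$, and pair each $x>0$ with $-x$. This gives

$$
D\le\int_0^\infty(1-e^{-u})\,\delta(x)f(x)\,dx,
$$

so $D>0$ requires $\tau>-1$. In that case $u>0$, and the same pairing gives

$$
\frac{1+\tau}{2}A-D\ge\int_0^\infty\left\{\frac u2-1+e^{-u}\Big(\frac u2+1\Big)\right\}\delta(x)f(x)\,dx.
$$

The term in braces equals $(1+e^{-u})\{u/2-\tanh(u/2)\}\ge0$. This proves (a). Replacing $(\eta,\Delta)$ by $(-\eta,-\Delta)$ preserves $A$ and reverses the signs of $D$ and $\tau$, which proves (b). ∎

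### S4.2 Attenuation at or below the thresholds

**E.1 and E.2, stratified.** This follows from Theorem 2.

**E.1, linear, $L\le4$.** The case $U=0$ is trivial. Otherwise the error variance is a positive constant, so $\tau$ is linear in $V$. Since $1/(1+y)\ge1-y$ for $y>-1$, Lemma 4 gives

$$
A+2\tau D\ge2|D|
$$

for either sign of $D$. This also holds when $D=0$. Take $c$ as in (2). Because $E[VD]=0$,

$$
E[A+\eta D]=E\big[A+2\tau D+(\beta X-c^\top V)D\big]\ge(2-L/2)\,E|D|\ge0.
$$

Lemma 1 gives attenuation.

**E.3, stratified, $L\le2$.** Consider a pair as in Lemma 2. The mean $a$ of $\Delta$ is the same at both exposure values. If $a\le0$, then $D_1>0$ forces a positive error variance at the first value, and Lemma 4(a) gives $A_1/D_1\ge2$. If $a\ge0$, Lemma 4(b) similarly gives $A_2/|D_2|\ge2$. In both cases (A2) holds.

**E.4, stratified, $L\le1$.** By (A1), $R(x)\le e^x-1$ for all $x$. For $x<1$, we have $e^x-1\le x/(1-x)$. Thus $(1-x)R(x)\le x$ for $x<1$, and this is obvious for $x\ge1$. Taking conditional expectations gives

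$$
D-A\le H'(\eta)\,a.
$$

If $a\le0$, then $A_1/D_1\ge1$. If $a\ge0$, the reflection used in Lemma 4 gives $A_2/|D_2|\ge1$. Again (A2) holds.

### S4.3 Inflation above the thresholds

In each example, $\beta=L$ and $X$ takes two values one unit apart, so (2) holds. The vector $(X,V)$ has finite support. We specify weights $\nu_i$ proportional to $P_iH'(\eta_i)$, where $P_i$ is the probability of support point $i$. Any positive weights can be obtained in this way.

**E.1 and E.2, stratified, $L>L_0$.** Take one stratum, $X=\pm1/2$ with equal weights, and $\eta=LX$. Then $\rho=\eta$. With $s=1$, the term in braces in Lemma 3(a) is $1-(L/4)\tanh(L/4)<0$.

**E.3 and E.4, stratified.** Take one stratum, $X\in\{0,1\}$ with weights $(1,M)$, and $\eta=-M+LX$. Put error only at $X=0$. There, as $M\to\infty$, we have $\rho=-LM/(M+1)\to-L$ and $\eta\to-\infty$.

- With $s=1$ at $X=0$, the term in braces in Lemma 3(a) tends to $1-L/2$. This is negative for $L>2$.
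- With $t=-M$ at $X=0$, we have $R(t)\to-1$. The term in braces in Lemma 3(b), divided by $M$, tends to $1-L$. This is negative for $L>1$.

**E.1, linear, $L>4$.** Let $V=(1,C)$ and $\eta=LX+C$. Give weight $M$ to each of the points $(X,C)=\pm(1/2,M)$, and weight $1$ to each of $\pm(1/2,-M^2)$. With these weights, $X$ is orthogonal to both $1$ and $C$, so $\rho=LX$. As $M\to\infty$, the weighted mean of $1-\tfrac12\rho\tanh(\eta/2)$ tends to $1-L/4<0$. Apply Lemma 3(a) with $s=1$.

**E.2, E.3 and E.4, linear, any $L>0$.** Let $V=(1,C)$ and $\eta=1+LX-C$. For $M>1$, give the points $(X,C)=(0,0),(1,1),(0,M)$ the weights $\nu=(M^2,M^2,1)$.

The vector $n=(M-1,-M,1)$ is orthogonal to $(1,1,1)$ and to $(0,1,M)$. Hence $\nu_i\rho_i=-kLn_i$ for some constant $k$. The condition $\sum_in_i(LX_i-\rho_i)=0$ gives

$$
k=\frac{M}{\sum_in_i^2/\nu_i}\in[M/3,\,M/2].
$$

For E.3, put error only at the third point. There $\rho_3=-kL$ and $\eta_3=1-M$, so $\rho_3\tanh(\eta_3/2)>2$ for large $M$. Lemma 3(a) applies. This example also satisfies E.4.

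For E.2, take a constant $t>0$ in Lemma 3(b), so that $U$ is independent of $(X,V)$. Let $M=\max(6t/L,\,t+1)$. By (A1), $0<R_i(t)\le2$ for $i=1,2$, and $R_3(t)\ge(e^t-1)/2$. Since $\sum_i\nu_i\rho_i=0$ and $kL\ge2t$, the expectation in Lemma 3(b) is a positive multiple of

$$
\sum_i\nu_i(t+\rho_i)R_i(t)\le4tM^2+LM^2-\tfrac12\,t(e^t-1).
$$

As $M$ grows only linearly in $t$, this is negative for large $t$. ∎
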